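\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
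\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\seg}{\mathfrak{S}}

\title[Maximal algebraic subgroups of $\Bir(C\times\PP^1)$]{Maximal algebraic subgroups of $\Bir(C\times\PP^1)$:\\ a short proof and a missing family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of the maximal algebraic subgroups of $\Bir(C\times\PP^1)$ for a curve $C$ of positive genus. It recovers the six families found by Fong. For some curves of genus at least two, a seventh family has to be added, and we determine it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic different from two, and we fix a smooth projective curve $C$ of genus $g\geq1$, with function field $K$. Algebraic groups are smooth and of finite type, and are identified with their groups of $\kk$-points. A subgroup of $\Bir(C\times\PP^1)$ is \emph{algebraic} if it is the image of an algebraic group acting rationally. It is \emph{maximal} if, in addition, no other algebraic subgroup contains it.

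Blanc \cite{Blanc} determined the maximal algebraic subgroups of $\Bir(\PP^2)$. For $C\times\PP^1$, Fong treated the connected groups in \cite{FongConn} and the general case in \cite[Theorem A]{Fong}. His proof, the only one we know of, sorts conic bundles by the action on their singular fibres and by the Segre invariants of their contractions. It relies on Maruyama's description of the automorphism groups of ruled surfaces \cite{Maruyama}, on the factorization of equivariant maps into elementary transformations, and on a cocycle computation adapted from \cite{Blanc}.

We keep the standard first step, which makes an algebraic subgroup $G$ act on a conic bundle, and replace the ingredients just listed by three short arguments.
\begin{itemize}
\item A birational map over $C$ between conic bundles has at most one proper base point on each fibre. This proves the maximality of all of Fong's groups at once (Lemma~\ref{rigid}).
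\item The matrices of $\SL(2,K)$ that represent elements of $G$ have constant trace. Unless $G$ fixes a section, their span over $\kk$ is therefore $\kk$, $\kk\times\kk$ or $M_2(\kk)$. This gives the division into cases (Proposition~\ref{trace}).
\item A finite group with at most two elements acting trivially on $C$ commutes with a further involution, because a Severi--Brauer variety over the function field of a curve has many points (Lemma~\ref{descent}).
\end{itemize}

The statement of \cite[Theorem A]{Fong} needs a correction: \emph{its last assertion, that the list is complete, is false for some curves of genus at least two} (Example~\ref{fermat}). We prove all its other assertions, and we complete the list. To do so, call \emph{triple} a datum $(H,\varepsilon,c)$ made of a finite subgroup $H\subset\Aut(C)$, a character $\varepsilon\colon H\to\{\pm1\}$ and a class $c\in \mathrm H^2(H,\kk^*(\varepsilon))$. Here $h$ acts on $\kk^*(\varepsilon)=\kk^*$ by $\lambda\mapsto\lambda^{\varepsilon(h)}$, and cohomology is written additively. By Lemma~\ref{triples}, the extension of $H$ by $\GG_m$ with class $c$ is realized, uniquely up to conjugation, by a group $G(H,\varepsilon,c)$ of transformations
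\begin{equation}\label{monomial}
(x,y)\longmapsto\bigl(h(x),\,a(x)\,y^{\varepsilon(h)}\bigr),\qquad h\in H,\ a\in K^*,
\end{equation}
in which $\GG_m$ acts by rescaling $y$. The other terms used below are recalled in Section~\ref{prelim}.

\begin{theoremA}\label{A}
Up to conjugation, the maximal algebraic subgroups of $\Bir(C\times\PP^1)$ are exactly the following.
\begin{enumerate}
\item\label{A1} $\Aut(C\times\PP^1)=\Aut(C)\times\PGL(2,\kk)$.
\item\label{A2} $\Aut(X)$, where $X$ is the exceptional conic bundle obtained from $\PP(\OO_C(D)\oplus\OO_C)$, with $\deg D>0$, by blowing up the points of the section $\PP(\OO_C)$ above a reduced effective divisor $B\sim2D$. Here $\Aut_C(X)\simeq\GG_m\rtimes\ZZ/2\ZZ$.
\item\label{A3} $\Aut(X)$, for a $(\ZZ/2\ZZ)^2$-conic bundle $X$ having a singular fibre.
\item\label{A4} $\Aut(X)$, for a $(\ZZ/2\ZZ)^2$-ruled surface $X$. Such a surface has $\seg(X)>0$. For $g=1$ there is exactly one, namely $\cA_1$; it has $\seg(\cA_1)=1$, and $\Aut(\cA_1)\to\Aut(C)$ is onto.
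\item\label{A5} For $g=1$, the group $\Aut(\cA_0)$. It maps onto $\Aut(C)$ with kernel $\GG_a$.
\item\label{A6} $\Aut(X)$, where $X=\PP(\OO_C(D)\oplus\OO_C)$ for a non-principal divisor $D$ of degree $0$, and either $g=1$ or $2D\sim0$. Here $\Aut_C(X)$ is $\GG_m\rtimes\ZZ/2\ZZ$ if $2D\sim0$, and $\GG_m$ otherwise.
\item\label{A7} For $g\geq2$, the groups $G(H,\varepsilon,c)$ such that $\varepsilon\neq1$, $2c\neq0$, and $(H,\varepsilon,c)$ is not the restriction of a triple on a strictly larger subgroup of $\Aut(C)$.
\end{enumerate}
In \eqref{A2} and \eqref{A3}, the image of $\Aut(X)$ in $\Aut(C)$ lies in the finite group that preserves the set of points below the singular fibres.
\end{theoremA}

Families \eqref{A1}--\eqref{A6} are those of \cite{Fong}; see Remark~\ref{wording} for two points of wording. Family \eqref{A7} is lost in the proofs of \cite[Lemma 3.4 and Proposition 3.17(2)]{Fong}, which pass equivariantly to a ruled surface with a negative section. That step is impossible when the two sections fixed by $\GG_m$ are exchanged by an automorphism acting non-trivially on $C$. The next statement says exactly when the omission matters.

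\begin{corollaryA}\label{B}
Families \eqref{A1}--\eqref{A6} contain all maximal algebraic subgroups up to conjugation if and only if $g=1$, or $\mathrm H^2(H,\kk^*(\varepsilon))$ is killed by $2$ for every $H\subset\Aut(C)$ and every $\varepsilon\neq1$. This holds when $\Aut(C)$ is cyclic or of odd order. It fails for the Fermat curve of any degree $n\geq5$ that is invertible in $\kk$.
\end{corollaryA}

Several ideas below come from earlier work. Deducing maximality from the absence of fixed points on fibres, and using Tsen's theorem to enlarge finite groups, are both in \cite{Blanc,Fong}. Enlarging a group by fibrewise translations is the mechanism of \cite[Theorem A]{FongConn} and \cite[Lemma 3.1]{Fong}; see also \cite{FZ}. The invariant $\tr^2/\det$ is the Baum--Bott index of \cite{CD}, and the study of a linear group through the trace form on its span goes back to Burnside. The commutator in Example~\ref{fermat} imitates Mumford's theta groups, as used by Zarhin \cite{Zarhin}.

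\begin{conventions}
Surfaces are smooth and projective, $y$ is the affine coordinate on $\PP^1$, and $\PP(E)$ is the bundle of lines in $E$.
\end{conventions}

\section{Preliminaries}\label{prelim}

\subsection{Regularization and a criterion for maximality}

As $g\geq1$, we have
\[
\Bir(C\times\PP^1)=\PGL(2,K)\rtimes\Aut(C).
\]
For a subgroup $G$, we write $G_C=G\cap\PGL(2,K)$, and $\overline G$ for its image in $\Aut(C)$. The group $G$ acts on $\PP^1(K)$, the set of sections of any model; to \emph{fix a section} means to fix an element of this set. For $f\in K^*$, put
\[
T=\{y\mapsto\lambda y\mid\lambda\in\kk^*\},\qquad \iota_f\colon y\mapsto f/y,\qquad T_f=T\rtimes\langle\iota_f\rangle.
\]
The only sections fixed by $T$ are $0$ and $\infty$. A \emph{Klein group} is a subgroup of $\PGL(2,K)$ isomorphic to $(\ZZ/2\ZZ)^2$. Each $T_f$ contains one. The affine group $K\rtimes K^*$ contains none, so a Klein group fixes no section.

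\begin{definition}
A \emph{conic bundle} is a surface $X$ with a morphism $\kappa\colon X\to C$ whose fibres are either $\PP^1$ or two $(-1)$-curves meeting transversally at one point, the \emph{node}. It is a \emph{ruled surface} if all fibres are smooth. It is \emph{exceptional} if it has $2n>0$ singular fibres and two sections of self-intersection $-n$.

Let $\Aut_C(X)$ be the kernel of $\Aut(X)\to\Aut(C)$. We call $X$ a \emph{$(\ZZ/2\ZZ)^2$-conic bundle} if $\Aut_C(X)\simeq(\ZZ/2\ZZ)^2$ and each of its three involutions fixes pointwise an irreducible double cover of $C$. If $X$ is also ruled, we call it a \emph{$(\ZZ/2\ZZ)^2$-ruled surface}.
\end{definition}

A birational map $X\dashrightarrow C\times\PP^1$ over $C$ embeds $\Aut(X)$ in $\Bir(C\times\PP^1)$. Changing the map conjugates the image by an element of $\PGL(2,K)$.

\begin{remark}\label{wording}
In \cite[Definition 2.1]{Fong}, the double covers have an even positive number of branch points. Evenness follows from Hurwitz's formula. Positivity has to be dropped: on a ruled surface these covers are \'etale, so it would exclude $\cA_1$.

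In \cite[Theorem A(2)]{Fong}, the $2\deg D$ blown-up points lie on two disjoint sections $s_1,s_2$, above divisors $B_1,B_2$ with $B_1-B_2\sim-2D$. Comparing degrees gives $B_1=0$. Moreover $s_2$ is not the negative section, since $X$ would then have only one negative section. So this is our family \eqref{A2}.
\end{remark}

The next proposition is the standard reduction to conic bundles.

\begin{proposition}\label{model}
The automorphism group of a conic bundle is algebraic, and every algebraic subgroup $G$ acts regularly on some conic bundle $X$. In particular, $G=\Aut(X)$ if $G$ is maximal.
\end{proposition}

\begin{proof}
The group $\Aut(X)$ is of finite type because it preserves the numerical class of $-K_X+mF$, which is ample for a fibre $F$ and $m\gg0$.

Any rational action of an algebraic group on a surface becomes regular on a suitable smooth projective model; see \cite{Weil}, \cite[Theorems 1 and 2]{Brion} and \cite[Remark B, p.~155]{Lipman}. Take such a model $X$ for $G$ with least Picard number. The map $X\dashrightarrow C$ is a morphism since $g\geq1$. A singular fibre contains a $(-1)$-curve $E$. The finitely many translates of $E$ are not disjoint, as otherwise we could contract them equivariantly. So $E$ meets another $(-1)$-curve $E'$ of its fibre, and $(E+E')^2\geq0$. By Zariski's lemma, $E\cdot E'=1$ and the fibre is a multiple of $E+E'$. It equals $E+E'$ because $K_X\cdot F=-2$.
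\end{proof}

\begin{remark}\label{absorb}
Suppose that a maximal group $G$ normalizes an algebraic subgroup $U$, and that conjugation $G\times U\to U$ is a morphism. Then $U\rtimes G$ acts rationally, so $U\subset G$.
\end{remark}

\begin{lemma}\label{rigid}
Let $X$ be a conic bundle, and let $\Gamma\subset\Aut(X)$ be either a Klein group or a group acting transitively on $C$. Let $\phi\colon X\dashrightarrow X'$ be a birational map over $C$ to a conic bundle, with $\phi\Gamma\phi^{-1}\subset\Aut(X')$. Then $\phi$ is an isomorphism. Consequently, $\Aut(X)$ is maximal.
\end{lemma}

\begin{proof}
By symmetry, it is enough to show that $\phi$ is a morphism. Its points of indeterminacy form a finite $\Gamma$-stable set, which settles the transitive case. Let $\Gamma$ be a Klein group, and suppose that $\phi$ is not defined at a point $q$ above $p\in C$.

By Zariski's main theorem, $\phi^{-1}$ contracts a component of the fibre $X'_p$ to $q$. A local parameter at $p$ vanishes to order one along this component, so it does not lie in $\mathfrak m_q^2$. Hence $q$ is not a node. For the same reason, $\phi^{-1}$ is defined at the node of $X'_p$ if there is one. So if $\phi^{-1}$ contracts two components of $X'_p$, it sends them to the same point. Thus $q$ is the only point of indeterminacy on $X_p$, and $\Gamma$ fixes it.

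Since $|\Gamma|$ is invertible in $\kk$, the representation of $\Gamma$ on the tangent plane at $q$ is faithful and semisimple. It has a trivial quotient, the tangent line of $C$ at $p$. So $\Gamma$ embeds in $\kk^*$, which is absurd.

Finally, an algebraic subgroup containing $\Aut(X)$ acts on a conic bundle $X'$ by Proposition~\ref{model}, and we have just shown that $X'=X$.
\end{proof}

\subsection{Ruled surfaces}\label{ruled}

We use the following facts from \cite[Section V.2]{Hartshorne}. Two sections of a ruled surface $X$ differ numerically by a multiple of a fibre, so
\begin{equation}\label{sections}
s^2+s'^2=2\,s\cdot s'.
\end{equation}
In particular, at most one section is negative. The \emph{Segre invariant} $\seg(X)$ is the least self-intersection of a section. If $X$ has two disjoint sections, it is called \emph{decomposable}. Then $X=\PP(\OO_C(D)\oplus\OO_C)$ for some $D$, with $\seg(X)=-|\deg D|$ and $\GG_m\subset\Aut_C(X)$.

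For $g=1$, there are exactly two indecomposable ruled surfaces up to isomorphism over $C$; see \cite{Atiyah} or \cite[Theorem V.2.15]{Hartshorne}. They are $\cA_i=\PP(E_i)$ for $i=0,1$, where $E_i$ is the non-split extension of $\OO_C(ip)$ by $\OO_C$, for a point $p\in C$. One has $\seg(\cA_i)=i$.

\subsection{Reduction to three cases}

The group $\PGL(2,K)\rtimes\Aut(C)$ acts on $M_2(K)$ by $\kk$-algebra automorphisms that are semilinear over $K$: the first factor acts by conjugation, and the second on the entries. The space $\mathfrak{sl}_2(K)$ of traceless matrices is stable. It carries the non-degenerate form $\tr(uv)$, which is compatible with the action and satisfies
\begin{equation}\label{clifford}
uv+vu=\tr(uv)\,I.
\end{equation}
We also use the homomorphism $\det\colon\PGL(2,K)\to K^*/K^{*2}$.

\begin{proposition}\label{trace}
Let $G$ be an algebraic subgroup that fixes no section. After conjugation by an element of $\PGL(2,K)$, one of the following holds:
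\begin{enumerate}
\item[(a)] $\det$ is injective on $G_C$;
\item[(b)] $G$ normalizes $T$, and $G_CT$ equals either $T$, or $T_f$ for a non-square $f$;
\item[(c)] $G\subset\PGL(2,\kk)\times\Aut(C)$.
\end{enumerate}
If $T\subset G$, the conjugating element can be taken of the form $y\mapsto ay$.
\end{proposition}

\begin{proof}
We first check that $j=\tr^2/\det$ maps $G_C$ into $\kk$. Let $G$ act on a conic bundle, and let $\gamma\in G_C$. Then $\gamma^2$ preserves each component of each fibre, so it descends to a ruled surface. There it is given, locally on $C$, by morphisms to $\PGL_2$. Hence $j(\gamma^2)=(j(\gamma)-2)^2$ is regular on $C$, and $j(\gamma)$ is constant.

Let $A\subset M_2(K)$ be the $\kk$-span of the preimage of $G_C$ in $\SL(2,K)$. It is a $G$-stable $\kk$-algebra whose elements have their traces in $\kk$. Thus $A=\kk I\oplus W$ with $W=A\cap\mathfrak{sl}_2(K)$, and $\tr(uv)$ is a $\kk$-valued form on $W$.

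This form is non-degenerate. Otherwise its radical would span over $K$ a non-zero, $G$-stable, totally isotropic subspace of $\mathfrak{sl}_2(K)$. Such a subspace is the line through a nilpotent matrix, whose kernel would be a section fixed by $G$.

If $W=0$, no non-trivial element of $G_C$ lifts to $\SL(2,K)$, which is (a). Otherwise, by \eqref{clifford}, we can choose $u\in W$ with $u^2=I$, and then a basis $(e_1,e_2)$ of $K^2$ in which $u=\operatorname{diag}(1,-1)$. If $T\subset G$, this diagonal matrix already lies in $W$, and we keep the standard basis.

Suppose that $W=\kk u$. Then $G$ permutes the eigenlines $0,\infty$ of $u$, so it normalizes $T$, and each element of $G_C$ is of the form $y\mapsto ay$ or $\iota_f$. In the first case $j=a+2+a^{-1}$ is constant, so $a\in\kk^*$. In the second case $f$ is not a square, since $A$ consists of diagonal matrices. This gives (b).

Suppose that $W\neq\kk u$. Choose $v\in W$ orthogonal to $u$ with $v^2=I$. Then $uv=-vu$, so $ve_1\in Ke_2$. In the basis $(e_1,ve_1)$, the matrices $u$ and $v$ generate $M_2(\kk)$. The entries of an element of $A$ are the traces of its products with the matrix units, so they are constant, and $A=M_2(\kk)$. Now $\Aut(C)$ acts trivially on $M_2(\kk)$, all automorphisms of this algebra are inner, and it spans $M_2(K)$ over $K$. Its stabilizer is therefore $\PGL(2,\kk)\times\Aut(C)$, which gives (c).
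\end{proof}

\begin{corollary}\label{cases}
Let $G$ be maximal and fix no section. Up to conjugation, either $\det$ is injective on $G_C$, or $G_C=T$, or $G_C=T_f$ with $f$ a non-square, or $G=\Aut(C\times\PP^1)$.
\end{corollary}

\begin{proof}
In case (b), the identity component of $G$ fixes the sections $0$ and $\infty$, so it centralizes $T$. Every element of $G$ acts on $T$ by $\lambda\mapsto\lambda^{\pm1}$. Hence $T\subset G$ by Remark~\ref{absorb}.
\end{proof}

\section{Automorphism groups of conic bundles}

\subsection{Groups fixing a section}

\begin{lemma}\label{nosection}
A maximal group $G$ with $\overline G$ finite fixes no section.
\end{lemma}

\begin{proof}
Write $G=\Aut(X)$ for a conic bundle $\kappa\colon X\to C$, and suppose that $G$ fixes the section $s=\{y=\infty\}$. For $r\in K$, let $t_r$ be the translation $y\mapsto y+r$. Each $\gamma\in G$ has the form $(x,y)\mapsto(h(x),a(x)y+b(x))$. With $r'=(r\circ h)/a$, we have
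\[
\gamma^{-1}t_r\gamma=t_{r'}\qquad\text{and}\qquad\gamma^*(r/y)\equiv r'/y \pmod{y^{-2}}.
\]
So $t_r\mapsto r/y$ identifies the translations, $G$-equivariantly, with the rational sections of the conormal bundle $L$ of $s\simeq C$. Let $Z\subset C$ be an orbit of $\overline G$. Each $\mathrm H^0(C,L(mZ))$ is an algebraic representation of $G$, so it lies in $G$ by Remark~\ref{absorb}. The dimensions of these spaces are unbounded.

On the other hand, choose an effective divisor $P$ on $C$ such that the poles of $y$ on $X$ are bounded by $s+\kappa^*P$. Any $t_r\in\Aut(X)$ preserves this divisor, so $r=t_r^*y-y$ lies in the finite-dimensional space $\mathrm H^0(C,\OO_C(P))$. This is a contradiction.
\end{proof}

\subsection{Exceptional conic bundles and decomposable ruled surfaces}

Let $D$ be a non-principal divisor, and let $B\sim2D$ be a reduced effective divisor, possibly zero. Denote by $X(D,B)$ the blowup of $\PP(\OO_C(D)\oplus\OO_C)$ at the points of $\PP(\OO_C)$ above $B$. It has $2\deg D$ singular fibres and two sections of self-intersection $-\deg D$. For $B\neq0$ these are the surfaces of Theorem~\ref{A}\eqref{A2}. For $B=0$ they are those of Theorem~\ref{A}\eqref{A6} with $2D\sim0$.

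\begin{lemma}\label{exceptional}
For $X=X(D,B)$, the group $\Aut(X)$ is maximal and $\Aut_C(X)\simeq\GG_m\rtimes\ZZ/2\ZZ$. Conversely, a conic bundle on which $T_f$ acts regularly, with $f$ a non-square, is isomorphic over $C$ to some $X(D,B)$.
\end{lemma}

\begin{proof}
Choose $f$ with $\operatorname{div}(f)=B-2D$. It is not a square, as $D$ is not principal. If $d$ is a local equation of $D$, then $z=d\cdot y$ is a local fibre coordinate on $\PP(\OO_C(D)\oplus\OO_C)$, and $b=d^2f$ is a local equation of $B$. Over a small open set $U\subset C$, the blowup $X$ of $\{z=b=0\}$ is the closure of $\{zw=b\}$ in $U\times\PP^1\times\PP^1$. The group $T$ acts on it by $(\lambda z,\lambda^{-1}w)$, and $\iota_f$ exchanges $z$ and $w$. So $T_f\subset\Aut(X)$. Hence $\Aut(X)$ fixes no section, and it is maximal by Lemma~\ref{rigid}. In Proposition~\ref{trace}, the subgroup $T$ rules out (a), and $\det\iota_f\neq1$ rules out (c). Thus $\Aut_C(X)=T_f$.

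Conversely, given a non-square $f$, write $\operatorname{div}(f)=B-2D$ with $B$ reduced and effective. Then $D$ is not principal, and $T_f$ acts regularly on $X(D,B)$. By Lemma~\ref{rigid}, it does so on no other conic bundle.
\end{proof}

\subsection{$(\ZZ/2\ZZ)^2$-conic bundles}

The involutions of $\PGL(2,K)$ are the classes $[u]$ of invertible traceless matrices, that is, the non-isotropic lines of $\mathfrak{sl}_2(K)$. By \eqref{clifford}, the involution $[u]$ acts as $1$ on $Ku$ and as $-1$ on $u^\perp$. So two distinct involutions commute exactly when their lines are orthogonal.

\begin{lemma}\label{descent}
Let $G$ be maximal, with $\overline G$ finite and $\det$ injective on $G_C$. Then $G_C$ is a Klein group.
\end{lemma}

\begin{proof}
The non-trivial elements of $G_C$ are commuting involutions, so there are at most three of them, and $G$ is finite. Suppose that $|G_C|\leq2$. Put $V=\mathfrak{sl}_2(K)$ if $G_C$ is trivial, and $V=u^\perp$ if $G_C=\langle[u]\rangle$. In both cases $V$ is $G$-stable and $G_C$ acts trivially on $\PP(V)$. So $\overline G$ acts semilinearly on $\PP(V)$.

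By Galois descent \cite[Chapter X, \S6]{Serre}, $\PP(V)$ comes from a Severi--Brauer variety over $\kk(C/\overline G)$, whose rational points are the $G$-stable lines of $V$. The Brauer group of this field is trivial by Tsen's theorem, so the variety is a projective space. The $G$-stable lines are therefore Zariski dense in $\PP(V)$, and one of them is non-isotropic. It defines an involution $\tau\notin G$ that commutes with $G$. The finite group $G\times\langle\tau\rangle$ contradicts the maximality of $G$.
\end{proof}

\begin{lemma}\label{klein}
Let $X$ be a conic bundle such that $\Aut_C(X)$ is a Klein group. Then $\Aut(X)$ is maximal, and $X$ is a $(\ZZ/2\ZZ)^2$-conic bundle. If $X$ is ruled, then $\seg(X)>0$.
\end{lemma}

\begin{proof}
The group $\Aut(X)$ is maximal by Lemma~\ref{rigid}, and it fixes no section. By Corollary~\ref{cases}, each involution $[u]\in\Aut_C(X)$ has non-square determinant. Its fixed locus on the generic fibre is then a point with residue field $K(\sqrt{-\det u})$, whose closure is an irreducible double cover of $C$.

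Suppose that $X$ is ruled and has a section $s$ with $s^2\leq0$. Choose $\sigma\in\Aut_C(X)$ with $\sigma(s)\neq s$. By \eqref{sections}, $s\cdot\sigma(s)=s^2\leq0$, so these two sections are disjoint. Then $\GG_m\subset\Aut_C(X)$, a contradiction.
\end{proof}

\subsection{Ruled surfaces over an elliptic curve}

\begin{proposition}\label{elliptic}
Let $X$ be a conic bundle. The image of $\Aut(X)$ in $\Aut(C)$ is infinite if and only if $g=1$ and $X$ is $\cA_0$, $\cA_1$, or $\PP(\OO_C(D)\oplus\OO_C)$ with $\deg D=0$. In these cases $\Aut(X)$ is maximal. Moreover:
\begin{enumerate}
\item $\Aut(\cA_0)$ and $\Aut(\cA_1)$ map onto $\Aut(C)$, with respective kernels $\GG_a$ and $(\ZZ/2\ZZ)^2$;
\item in the decomposable case, $\Aut_C(X)=\GG_m$ if $2D\not\sim0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the image is infinite, then $g=1$ and the image, being closed, contains all translations. So there is no singular fibre. There is no negative section either: it would be unique, and its normal bundle would be a translation-invariant line bundle of non-zero degree. By Section~\ref{ruled}, $X$ is one of the listed surfaces.

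Conversely, line bundles of degree $0$ are translation-invariant, and $h^*\cA_i\simeq\cA_i$ over $C$ for every $h\in\Aut(C)$, by uniqueness. So translations lift to all the listed surfaces, and every $h$ lifts to $\cA_i$. Maximality follows from Lemma~\ref{rigid}.

An automorphism of $\PP(E)$ over $C$ comes from an isomorphism $E\simeq E\otimes L$ with $L$ a line bundle. This gives Grothendieck's exact sequence
\[
1\longrightarrow\Aut(E)/\kk^*\longrightarrow\Aut_C(\PP(E))\longrightarrow\Lambda\longrightarrow1,
\]
where $\Lambda=\{L\in\Pic(C)[2]\mid E\otimes L\simeq E\}$.

For $E=\OO_C(D)\oplus\OO_C$ with $2D\not\sim0$, the summands are the only line subbundles of degree $0$. So $\Lambda$ is trivial and $\Aut(E)/\kk^*=\GG_m$.

For $E_0$, the only such subbundle is $\OO_C$, so $\Lambda$ is trivial. As the extension does not split, an automorphism acts by the same scalar on the subbundle and on the quotient. Hence $\Aut(E_0)/\kk^*=\operatorname{Hom}(\OO_C,\OO_C)=\GG_a$.

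The bundle $E_1$ is stable, so $\Aut(E_1)=\kk^*$. For $L\in\Pic(C)[2]$, the bundle $E_1\otimes L$ is stable with determinant $\OO_C(p)$. It has a non-zero section by Riemann--Roch, which vanishes nowhere by stability. So it is the non-split extension of $\OO_C(p)$ by $\OO_C$, and $\Lambda=\Pic(C)[2]\simeq(\ZZ/2\ZZ)^2$.
\end{proof}

\subsection{Finite extensions of the torus}

Let $G$ be a subgroup with $G_C=T$ and with $H=\overline G$ finite. It permutes the sections $0$ and $\infty$, through a character $\varepsilon$ of $H$, so its elements have the form \eqref{monomial}. Let $c$ be the class of the extension $1\to T\to G\to H\to1$. We call $(H,\varepsilon,c)$ the triple of $G$.

\begin{lemma}\label{triples}
Each triple comes from such a group $G(H,\varepsilon,c)$. This group is algebraic. Two groups have the same triple if and only if they are conjugate by a map $y\mapsto ay$ with $a\in K^*$.
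\end{lemma}

\begin{proof}
Fix $H$ and $\varepsilon$. The maps \eqref{monomial} form the group $K^*(\varepsilon)\rtimes H$, where $M(\varepsilon)$ denotes an $H$-module $M$ with its action twisted by $\varepsilon$. The groups $G$ under consideration correspond to the splittings of $(K^*/\kk^*)(\varepsilon)\rtimes H\to H$. They are algebraic, as they normalize $T$ and contain it with finite index. Their $K^*$-conjugacy classes are parametrized by the second term of the exact sequence
\[
\mathrm H^1(H,K^*(\varepsilon))\to \mathrm H^1(H,(K^*/\kk^*)(\varepsilon))\xrightarrow{\ \delta\ }\mathrm H^2(H,\kk^*(\varepsilon))\to \mathrm H^2(H,K^*(\varepsilon)),
\]
and $\delta$ sends $G$ to its extension class. So it suffices to show that the two outer terms vanish.

By Hilbert's Theorem 90 and Tsen's theorem, $\mathrm H^i(H',K^*)=0$ for all $i\geq1$ and all subgroups $H'\subset H$; see \cite[Chapter X, \S7, Proposition 11]{Serre}. This settles the case $\varepsilon=1$. If $\varepsilon\neq1$, the vanishing follows from Shapiro's lemma and the exact sequence $1\to K^*\to\operatorname{Ind}_{\ker\varepsilon}^HK^*\to K^*(\varepsilon)\to1$.
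\end{proof}

Conjugation by $\iota_1$ inverts $T$, so it changes $(H,\varepsilon,c)$ into $(H,\varepsilon,-c)$. As $\iota_f$ is $\iota_1$ followed by $y\mapsto fy$, Lemma~\ref{triples} gives
\begin{equation}\label{twotorsion}
2c=0\iff\text{some $\iota_f$ normalizes $G(H,\varepsilon,c)$.}
\end{equation}

\begin{proposition}\label{seventh}
The group $G=G(H,\varepsilon,c)$ is maximal if and only if $g\geq2$ and its triple satisfies the conditions of Theorem~\ref{A}\eqref{A7}.
\end{proposition}

\begin{proof}
Let $G$ be maximal. Then $\varepsilon\neq1$ by Lemma~\ref{nosection}. If $2c=0$, then by \eqref{twotorsion} $G$ has index two in an algebraic group $G\rtimes\langle\iota_f\rangle$; hence $2c\neq0$. By Lemma~\ref{triples}, the triple does not extend to a larger finite group. This forces $g\geq2$. Indeed, if $g=1$, take a prime $\ell\neq\operatorname{char}\kk$ not dividing $|H|$. The $\ell$-torsion translations and $H$ generate a group $C[\ell]\rtimes H$, and the triple extends to it by pulling back along the projection to $H$.

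Conversely, assume the conditions, and let $G'\supset G$ be algebraic. Since $\varepsilon\neq1$, the group $G'$ fixes no section. Apply Proposition~\ref{trace} to $G'$, conjugating only by a map $y\mapsto ay$. Case (a) is impossible, as $T\subset G'$. In case (c), the coefficients $a$ in \eqref{monomial} are constant for all elements of $G$, so $\iota_1$ normalizes $G$. If $G'_C=T_f$, then $T_f/T$ is normal of order two in $G'/T$, hence central, so $\iota_f$ normalizes $G$. Both possibilities contradict \eqref{twotorsion}. Thus $G'_C=T$. As $\Aut(C)$ is finite, $G'$ has a triple, which extends that of $G$. So $G'=G$.
\end{proof}

\subsection{An example of the seventh family}

\begin{example}\label{fermat}
Let $n\geq5$ be invertible in $\kk$, let $\zeta$ be a primitive $n$-th root of unity, and let $C$ be the Fermat curve with affine equation $u^n+v^n=1$. Consider the transformations
\[
\rho(u,v,y)=\Bigl(v,u,\frac1y\Bigr),\quad
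\alpha(u,v,y)=\Bigl(\zeta u,v,\frac{1-u}{v}\,y\Bigr),\quad
\beta(u,v,y)=\Bigl(u,\zeta v,\frac{u}{1-v}\,y\Bigr).
\]
We have $\rho^2=1$ and $\rho\beta\rho=\alpha$. Since $\prod_{i=0}^{n-1}(1-\zeta^iv)=1-v^n=u^n$, we also have $\alpha^n=\beta^n=1$. Put $m=u(1-u)/(v(1-v))$. Then
\[
\alpha\beta(u,v,y)=(\zeta u,\zeta v,\zeta^{-1}my),\qquad \beta\alpha(u,v,y)=(\zeta u,\zeta v,\zeta my),
\]
so $\beta\alpha\beta^{-1}\alpha^{-1}$ is the element $\zeta^2$ of $T$. Let $G=\langle T,\alpha,\beta,\rho\rangle$. These relations make $G/T$ a quotient of $H=(\ZZ/n\ZZ)^2\rtimes\ZZ/2\ZZ$, which acts faithfully on $C$. Hence $G_C=T$ and $G=G(H,\varepsilon,c)$, with $\varepsilon(\rho)=-1$.

Suppose that some $\iota_f$ normalizes $G$. It acts trivially on $C$, so it conjugates $\alpha$ into $T\alpha$ and $\beta$ into $T\beta$. As $T$ commutes with $\alpha$ and $\beta$, it fixes their commutator $\zeta^2$. But $\iota_f$ inverts $T$, so $\zeta^4=1$, which is false. Therefore $2c\neq0$.

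Since $\Aut(C)$ is finite, the triple extends to one that extends no further. By Proposition~\ref{seventh}, $G$ lies in a maximal algebraic subgroup $G'$ with $G'_C=T$. For $g\geq2$, no group of families \eqref{A1}--\eqref{A6} meets $\PGL(2,K)$ in a group isomorphic to $\GG_m$.
\end{example}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{A}]
We first check that the listed groups are maximal and have the stated structure. For \eqref{A1}, use Lemma~\ref{rigid}. For \eqref{A2}, and for \eqref{A6} with $2D\sim0$, use Lemma~\ref{exceptional}. For \eqref{A3} and \eqref{A4}, use Lemma~\ref{klein}. For \eqref{A5} and the rest of \eqref{A6}, use Proposition~\ref{elliptic}. For \eqref{A7}, use Proposition~\ref{seventh}.

When $g=1$, Proposition~\ref{elliptic} and Lemma~\ref{klein} show that $\cA_1$ is a $(\ZZ/2\ZZ)^2$-ruled surface whose automorphism group maps onto $\Aut(C)$. It is the only one, because no other ruled surface has $\seg>0$. The last sentence of the theorem holds because, in positive genus, the stabilizer in $\Aut(C)$ of a non-empty finite set is finite.

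Now let $G$ be maximal, and write $G=\Aut(X)$ by Proposition~\ref{model}. If $\overline G$ is infinite, Proposition~\ref{elliptic} puts $G$ in one of the families \eqref{A1}, \eqref{A4}, \eqref{A5}, \eqref{A6}. If $\overline G$ is finite, then $G$ fixes no section by Lemma~\ref{nosection}, and Corollary~\ref{cases} leaves four cases.
\begin{itemize}
\item If $\det$ is injective on $G_C$, Lemmas~\ref{descent} and~\ref{klein} give \eqref{A3} or \eqref{A4}.
\item If $G_C=T$, Proposition~\ref{seventh} gives \eqref{A7}.
\item If $G_C=T_f$ with $f$ a non-square, Lemma~\ref{exceptional} gives \eqref{A2} or \eqref{A6}.
\item Otherwise $G=\Aut(C\times\PP^1)$, which is \eqref{A1}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
By Theorem~\ref{A}, we may assume that $g\geq2$. Each group of families \eqref{A1}--\eqref{A6} then contains a Klein group, and no group of family \eqref{A7} does. This property is invariant under conjugation, since $\PGL(2,K)$ is a normal subgroup. So the first six families suffice exactly when the seventh is empty.

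The conditions $\varepsilon\neq1$ and $2c\neq0$ pass from a triple to its extensions, and $\Aut(C)$ is finite. Hence the seventh family is empty exactly when no triple satisfies both conditions. A group of odd order has no character $\varepsilon\neq1$. If $H$ is cyclic and $\varepsilon\neq1$, then $\mathrm H^2(H,\kk^*(\varepsilon))$ is a quotient of $\kk^*(\varepsilon)^H=\{\pm1\}$. The Fermat curves are treated in Example~\ref{fermat}.
\end{proof}

\end{document}
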